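\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ty}{\mathbf t}
\newcommand{\T}{\mathbf T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZK}{{\mathbb Z}_K}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title[Higher Newton polygons and chains of orders]{Higher Newton polygons and chains of orders: a short proof of the Montes algorithm}
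\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{number field, Newton polygon, prime ideal decomposition, order, index}
\subjclass[2020]{Primary 11R04; Secondary 11R29, 11S05, 11Y40}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gu\`ardia, Montes and Nart that Newton polygons of higher order compute the decomposition of a prime $p$ in a number field, together with the $p$-valuation of the index of a defining polynomial. We show that the algorithm climbs a chain of orders, from the equation order to the maximal order. Each side of each polygon gives one step of the chain, and the index of this step is read from the lattice points of a triangle. The index formula and the termination of the algorithm follow together, with no use of resultants or integral bases.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the number field defined by a monic irreducible polynomial $f(x)\in\Z[x]$, and let $p$ be a prime. Two basic questions about $K$ are how $p$ decomposes, and which power of $p$ divides the index of $f(x)$. Ore \cite{Ore} answered both with Newton polygons, under a regularity condition on $f(x)$. MacLane \cite{ML1,ML2} answered the first one in general with his inductive valuations. The polygons of higher order of Montes \cite{Montes} answer both in general. This is the main theorem of Gu\`ardia, Montes and Nart in \cite[\S2]{GMNa}: an explicit algorithm attaches a \emph{type} to each prime ideal above $p$, the type displays the ramification index and the residual degree, and the $p$-valuation of the index is a weighted count of the lattice points below the polygons met along the way.

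In \cite{GMNa} this theorem is deduced from the long paper \cite{GMN}. The part of \cite{GMN} that concerns factorization was later recast in terms of MacLane valuations and their graded algebras \cite{FGMN}. The other part is the Theorem of the index \cite[Thm.~4.18]{GMN}. It is proved first for a $p$-adically irreducible polynomial, by writing down a basis and checking that it spans an order, and the general case is reached through a theory of resultants of higher order. Later computations of the index keep this division: a closed formula for each irreducible factor, related to Okutsu's integral basis \cite{Ok,GNP}, plus the valuations of the resultants of the pairs of factors \cite{Nart,PW}.

The proof in this paper needs neither the irreducible case nor the resultants. A type $\ty$ has a valuation and a $p$-adic factor $f_\ty$ of $f$, usually reducible. The polynomials of nonnegative value give an order in $\Qp[x]/(f_\ty)$. We pass from this order to those of the branches of $\ty$ by running through the sides of the polygon from right to left. At each side the order grows, by an amount that is visible on $\phi$-adic developments, and then it splits as a direct product, because it has acquired idempotents. The successive amounts count the lattice points of triangles that tile the region below the polygon. This is the whole proof of the index formula, and to our knowledge it is new.

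The facts on types that it requires are known, but they are few, and we prove them all. One induction (Proposition~\ref{basic}) and one argument with a minimal polynomial (Proposition~\ref{roots}) suffice. We do not need sums of polygons, admissible developments, auxiliary rational functions, embeddings of residue fields or Okutsu frames. The only results taken for granted are Gauss's lemma and the textbook facts recalled at the start of section~\ref{sectypes}.

Several ideas are borrowed. The valuations, and the argument for their multiplicativity, are MacLane's \cite{ML1}. Treating the residual polynomial as a leading form follows \cite{FGMN}. The substitution of $\phi$ into the minimal polynomial of $\phi(\alpha)$ comes from \cite{GMN} and \cite[\S6]{FGMN}; we apply it to an arbitrary polynomial. For irreducible $f$, the order attached to a type is essentially the one in the proof of \cite[Thm.~4.18]{GMN}, which is the closest earlier work; see also \cite{GMNb}, where the ordinates of the polygons appear as denominators of an integral basis. Splitting an order by idempotents is familiar from the Round~4 algorithm \cite{FPR}, and the shape of Theorem~\ref{step} is that of Noether's formula for the delta invariant of a plane curve singularity.

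Section~\ref{sectypes} introduces types and constructs their representatives. Section~\ref{secideals} relates them to prime ideals and describes the algorithm. In section~\ref{secindex} we build the chain of orders and obtain the main theorem (Theorem~\ref{main}), and section~\ref{secexample} contains an example. We do not discuss the other topics of \cite{GMNa}, namely the refinement process and the generators of the prime ideals.

\section{Types and representatives}\label{sectypes}

Throughout, $f(x)\in\Z[x]$ is monic and irreducible, $K=\Q(\theta)$ with $f(\theta)=0$, and $\ZK$ is the ring of integers. Let $v$ be the valuation of $\overline{\Q}_p$ with $v(p)=1$, and put $\ind(f):=v((\ZK\colon\Z[\theta]))$. Polynomials in $x$ have coefficients in $\Qp$ unless otherwise stated.

We use the following standard facts \cite[Ch.~II]{Serre}. Conjugates over $\Qp$ have the same value. The degree of a finite extension of $\Qp$ is the product of its ramification index and its residual degree. The primes $\p\mid p$ of $K$ correspond bijectively to the monic irreducible factors $F\in\Z_p[x]$ of $f$, with $K_\p\simeq\Qp[x]/(F)$, and $\ZK\otimes\Z_p$ is the product of the rings of integers of the $K_\p$.

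\subsection{Definitions}
Types are defined by recursion on their order. A type $\ty$ of order $r$ carries the following data:
\begin{itemize}
\item a monic irreducible polynomial $\psi_r\in\F_r[y]$ of degree $f_r$ over a finite field $\F_r$, the field $\F_\ty=\F_{r+1}:=\F_r[y]/(\psi_r)$, and the class $z_\ty\in\F_\ty$ of $y$;
\item integers $e_\ty=e_1\cdots e_r$, \ $d_\ty=f_0\cdots f_r=[\F_\ty\colon\F_p]$, and $m_\ty=e_\ty d_\ty$;
\item for each nonzero polynomial $P(x)$, an integer $w_\ty(P)$ and a nonzero Laurent polynomial $\rho_\ty(P)\in\F_r[y,y^{-1}]$.
\end{itemize}
We put $w_\ty(0)=\infty$ and $\om_\ty(P):=\ord_{\psi_r}\rho_\ty(P)$, and we say that $\ty$ \emph{divides} $P$ if $\om_\ty(P)>0$. A \emph{representative} of $\ty$ is a monic $\phi\in\Z[x]$ with $\deg\phi=m_\ty$ and $\om_\ty(\phi)=1$. When $\ty$ is fixed we write $w,\rho,\om,m,z$ without subscript, and we use primes for the data of a type $\ty'$.

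\begin{definition}\label{deftype}
A type of order zero is a monic irreducible polynomial $\psi_0$ over $\F_0:=\F_p$. For it, $w(P)$ is the least value of a coefficient of $P$, and $\rho(P)\in\F_p[y]$ is the reduction of $P(y)/p^{w(P)}$.

A type of order $r\ge1$ is a sequence $\ty'=(\ty;\phi,\la,\psi)$, called an \emph{enlargement} of $\ty$. Here $\ty$ is a type of order $r-1$, $\phi$ is a representative of $\ty$, $\la=-h/e$ with $h,e$ positive and coprime, and $\psi\ne y$ is monic and irreducible in $\F_\ty[y]$. We set $e_r=e$ and $\psi_r=\psi$. For a nonzero polynomial with $\phi$-adic development $P=\sum_i a_i\phi^i$, $\deg a_i<m$, we put $u_i=w(a_i\phi^i)$ and
\begin{equation}\label{defrho}
w'(P):=n:=\min_i\,(eu_i+hi),\qquad
\rho'(P):=\sum_{eu_i+hi=n}\epsilon^i\,\rho(a_i)(z)\,y^{(i-\ell n)/e}.
\end{equation}
The constant $\epsilon\in\F_\ty^*$ and the integer $\ell$, with $\ell h\equiv1\pmod e$, are fixed independently of $\psi$.
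\end{definition}

The exponents in (\ref{defrho}) are integers, since $n\equiv hi\pmod e$. The coefficients are nonzero by Proposition~\ref{basic}(b) for $\ty$, which is proved along the same recursion.

The \emph{Newton polygon} $N(P)$, with respect to $\ty$ and $\phi$, is the lower convex hull of the points $(i,u_i)$. Its \emph{principal part} $N^-(P)$ is the part with negative slopes. The sum in (\ref{defrho}) runs over the points on the supporting line of slope $\la$. This line meets $N(P)$ in a side or a vertex $S_\la(P)$. The \emph{residual polynomial} $R_\la(P)\in\F_\ty[y]$ is $\rho'(P)$ divided by the lowest power of $y$ that occurs in it. Thus, measuring lengths horizontally,
\begin{equation}\label{length}
\operatorname{length}S_\la(P)=e\deg R_\la(P),\qquad \om'(P)=\ord_\psi R_\la(P).
\end{equation}

\begin{rem}
In the notation of \cite{GMNa,GMN}, for $\ty'$ of order $r$ we have $w'=v_{r+1}$, $\om'=\om_{r+1}$, $m'=m_{r+1}$ and $N=N_r$. Our proofs work for any $\epsilon$. The residual polynomials $R_r$ of those papers are obtained with $\ell=\ell_r$, and with $\epsilon=1$ for $r=1$ and $\epsilon=z^{-\ell_{r-1}w(\phi)/e_{r-1}}$ for $r>1$.
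\end{rem}

\subsection{The valuation of a type}
For $n\in\Z$ and $w(P)\ge n$, put $\rho_n(P):=\rho(P)$ if $w(P)=n$, and $\rho_n(P):=0$ otherwise. Let
$$
M_n:=\{a\in\Qp[x]\mid \deg a<m,\ w(a)\ge n\}.
$$

\begin{proposition}\label{basic}
Let $\ty$ be a type.
\begin{itemize}
\item[(a)] $w$ is a valuation extending $e_\ty v$, the map $\rho$ is multiplicative, and each $\rho_n$ is additive. In particular, $\om(PQ)=\om(P)+\om(Q)$.
\item[(b)] For all $n\in\Z$, the map $a\mapsto\rho_n(a)(z)$ induces a group isomorphism $M_n/M_{n+1}\simeq\F_\ty$. In particular, $\om(a)=0$ if $a\neq0$ and $\deg a<m$.
\item[(c)] Let $\phi$ be a representative of $\ty$, and $P\ne0$. Then $w(P)=\min_i u_i$, and $\om(P)$ is the least $i$ with $u_i=w(P)$. In particular, $N^-(P)$ ends at the abscissa $\om(P)$, and $m\,\om(P)\le\deg P$.
\end{itemize}
\end{proposition}

\begin{proof}
In order zero, (a) is Gauss's lemma and (b) is clear. In any order, (a) and (b) imply (c). Indeed, for $n=\min u_i$ we have $\rho_n(P)=\sum_{u_i=n}\rho(a_i\phi^i)$. The summands do not cancel, because $\om(a_i\phi^i)=i$, and the order of the sum is the least of these $i$.

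Assume now (a), (b), (c) for $\ty$, and let us prove (a) and (b) for $\ty'=(\ty;\phi,\la,\psi)$. The inequality $w'(P)\ge n$ means that $w(a_i)\ge n_i:=(n-hi)/e-iw(\phi)$ for all $i$. The number $n_i$ is an integer exactly when $i\equiv\ell n\pmod e$, and
$$
\rho'_n(P)=\sum_{i\equiv\ell n\ (\mathrm{mod}\ e)}\epsilon^i\,\rho_{n_i}(a_i)(z)\,y^{(i-\ell n)/e}.
$$
The $a_i$ depend linearly on $P$, so $w'$ is ultrametric and $\rho'_n$ is additive. On constants, $w'=ew$.

The condition $\deg P<m'$ means that only the indices $i<e\deg\psi$ occur. The sum then involves $\deg\psi$ consecutive powers of $y$, whose coefficients are arbitrary by (b). The corresponding powers of $z'\neq0$ form a basis of $\F_{\ty'}$ over $\F_\ty$. This gives (b) for $\ty'$.

It remains to prove multiplicativity. Take first $P=a\phi^i$ and $Q=b\phi^j$, and write $ab=c+q\phi$, where $a,b,c,q$ have degree less than $m$. Since $\om(ab)=0$, item (c) gives $w(c)=w(ab)\le w(q\phi)$. Since $\rho(\phi)(z)=0$, we get $\rho(c)(z)=\rho(a)(z)\rho(b)(z)$. As $h>0$, only the first term of $PQ=c\phi^{i+j}+q\phi^{i+j+1}$ attains the minimum in (\ref{defrho}). Hence $w'(PQ)=w'(P)+w'(Q)$ and $\rho'(PQ)=\rho'(P)\rho'(Q)$. For general $P,Q$, let $n=w'(P)+w'(Q)$ and multiply the two developments term by term. By additivity, $w'(PQ)\ge n$ and $\rho'_n(PQ)=\rho'(P)\rho'(Q)\ne0$, as required.
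\end{proof}

The principal part $N^-(P)$ lies over $[0,\om(P)]$, and it starts at the abscissa $0$ if $\phi\nmid P$. Adding the lengths of its sides, we obtain from (\ref{length})
\begin{equation}\label{count}
\sum_{\ty'=(\ty;\phi,\la,\psi)}m_{\ty'}\,\om_{\ty'}(P)\le m_\ty\,\om_\ty(P),\quad\text{with equality if }\phi\nmid P,
\end{equation}
where the sum runs over all $\la$ and $\psi$.

\subsection{Construction of representatives}

\begin{proposition}\label{rep}
Every type has a representative, and one can be computed. If $\phi'$ is any representative of $\ty'=(\ty;\phi,\la,\psi)$, then $N(\phi')$ is a single side of slope $\la$ starting at the abscissa $0$, and $R_\la(\phi')$ is a constant multiple of $\psi$.
\end{proposition}

\begin{proof}
In order zero, take a monic lift of $\psi_0$. For $\ty'$, put $k=e\deg\psi$ and $n=w'(\phi^k)$. By Proposition~\ref{basic}(b) there is $b\in M'_n$ with $\rho'_n(b)(z')=\rho'(\phi^k)(z')$. The proof of that item computes such a $b$ recursively, with coefficients in $\Z[1/p]$. The polynomial $\phi':=\phi^k-b$ is monic of degree $m'$, and it has $w'(\phi')=n$ and $\om'(\phi')\ge1$. Let $\ty_0$ be the type of order zero from which $\ty'$ descends. Repeated use of (\ref{count}) gives
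$$
m'\le m'\om'(\phi')\le m_{\ty_0}\om_{\ty_0}(\phi')\le\deg\rho_{\ty_0}(\phi')\le m'.
$$
So $\om'(\phi')=1$ and $\deg\rho_{\ty_0}(\phi')=\deg\phi'$. The latter equality says that the leading coefficient $1$ has the least value among the coefficients. Hence $\phi'\in\Z[x]$.

For any representative $\phi'$, the polygon $N(\phi')$ lies over $[0,k]$, and $\psi$ divides $R_\la(\phi')$. By (\ref{length}), $S_\la(\phi')$ has length $k$, and the second assertion follows.
\end{proof}

\section{From types to prime ideals}\label{secideals}

\subsection{Values at a root}
Let $\mu=\mu_\ty:=w_\ty/e_\ty$. This valuation extends $v$.

\begin{proposition}\label{roots}
Let $F$ be a monic irreducible polynomial divisible by the type $\ty$, and let $\alpha\in\overline{\Q}_p$ be a root of $F$.
\begin{itemize}
\item[(a)] For all $P\ne0$ we have $v(P(\alpha))\ge\mu(P)$, with equality if and only if $\om(P)=0$.
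\item[(b)] $\deg F=m\,\om(F)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\beta=v(P(\alpha))$, and let $\sum_{i=0}^kb_iT^i$ be the minimal polynomial of $P(\alpha)$ over $\Qp$. All its roots have value $\beta$, so $v(b_i)\ge(k-i)\beta$ for $i<k$, with equality for $i=0$. The polynomial $G:=\sum b_iP^i$ is a multiple of $F$, so either $G=0$ or $\om(G)>0$.

Suppose that $\beta<\mu(P)$, or that $\beta=\mu(P)$ and $\om(P)>0$. Put $n=w(b_0)$. For each $i>0$ we have $w(b_iP^i)\ge n$ and $\rho_n(b_iP^i)(z)=0$. Hence $\rho_n(G)(z)=\rho(b_0)(z)\ne0$, so that $G\ne0$ and $\om(G)=0$. This is impossible.

Suppose that $\beta>\mu(P)$. Then $P^k$ is the only term of $G$ of least value. Hence $G\ne0$ and $\om(G)=k\,\om(P)$, which forces $\om(P)>0$. This proves (a).

Now take for $P$ a representative of $\ty$. By (a) we are in the last case, so $m\,\om(G)=mk=\deg G$. The function $\deg-m\,\om$ is additive on products and nonnegative, by Proposition~\ref{basic}. It vanishes at $G$, and therefore at its factor $F$.
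\end{proof}

\begin{definition}
Let $f_\ty\in\Z_p[x]$ be the product of the monic irreducible factors of $f$ that are divisible by $\ty$. A set $\T$ of types dividing $f$ \emph{faithfully represents} $f$ if $f=\prod_{\ty\in\T}f_\ty$. A type $\ty$ is \emph{$f$-complete} if $\om_\ty(f)=1$.
\end{definition}

By Proposition~\ref{roots}(b), $\deg f_\ty=m\,\om(f)$, and $f_\ty$ is the largest monic factor $G$ of $f$ with $\deg G=m\,\om(G)$. This is the definition used in \cite{GMNa}.

\begin{corollary}\label{complete}
If $\ty$ is $f$-complete, then $f_\ty$ is irreducible. The field $L=\Qp(\alpha)$ generated by a root of $f_\ty$ has ramification index $e_\ty$, residual degree $d_\ty$, and ring of integers $\{a(\alpha)\mid a\in M_0\}$.
\end{corollary}

\begin{proof}
Each irreducible factor of $f_\ty$ contributes at least $1$ to $\om(f)=1$, so there is only one, and it has degree $m=e_\ty d_\ty$. The elements of $L$ are the $a(\alpha)$ with $\deg a<m$, and $v(a(\alpha))=w(a)/e_\ty$ by Proposition~\ref{roots}(a). By Proposition~\ref{basic}(b), $w(a)$ takes every integer value.
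\end{proof}

\subsection{The algorithm}\label{algorithm}
The \emph{Basic algorithm} of \cite{GMNa} starts with the set $\T_0$ of the types of order zero that divide $f$, obtained by factoring $f$ modulo $p$. In round $r\geq1$ it forms $\T_r$ from $\T_{r-1}$, by keeping the $f$-complete types and replacing each of the others by its branches. It stops when all types are $f$-complete.\medskip

\noindent{\bf Main loop.} Given a type $\ty$ with $\om_\ty(f)>1$:
\begin{itemize}
\item[1)] Choose a representative $\phi$ of $\ty$, and compute $N^-(f)$.
\item[2)] For each slope $\la$ of $N^-(f)$, compute $R_\la(f)$ and factor it in $\F_\ty[y]$.
\item[3)] For each monic irreducible factor $\psi$ of $R_\la(f)$, output $(\ty;\phi,\la,\psi)$.
\end{itemize}
The outputs are the \emph{branches} of $\ty$. They are the enlargements of $\ty$ by $\phi$ that divide $f$. All computations are exact, and take place in $\Z[1/p][x]$ and over finite fields. Note that $\phi\nmid f$: otherwise $\phi=f$, by the irreducibility of $f$ over $\Q$, and $\om_\ty(f)=1$.

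\begin{proposition}\label{faithful}
In the Main loop, each irreducible factor of $f_\ty$ is divisible by exactly one branch, and the other irreducible factors of $f$ by none. Each set $\T_r$ faithfully represents $f$.
\end{proposition}

\begin{proof}
Let $F$ be a monic irreducible factor of $f$. Equality holds in (\ref{count}) for $P=F$, and each term on either side is $0$ or $\deg F$, by Proposition~\ref{roots}(b). This proves the first assertion, so $f_\ty$ is the product of the $f_{\ty'}$ over the branches $\ty'$. The same argument, applied to $\sum_{\ty\in\T_0}m_\ty\om_\ty(F)=\deg F$, shows that $\T_0$ faithfully represents $f$. The result follows by induction on $r$.
\end{proof}

\section{Computation of the index}\label{secindex}

\subsection{The order of a type}
For a monic factor $G\in\Z_p[x]$ of $f$, the algebra $\Qp[x]/(G)$ is a product of local fields. Let $B(G)$ be the product of their rings of integers. Let $\nu$ be a valuation of $\Qp[x]$ with rational values, extending $v$. We say that $G$ \emph{lies over} $\nu$ if $v(P(\alpha))\ge\nu(P)$ for all polynomials $P$ and all roots $\alpha$ of $G$. In this case we define
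$$
\OO_\nu(G):=\text{the image of }\{P\mid\nu(P)\ge0\}\text{ in }\Qp[x]/(G).
$$
This is a $\Z_p$-subalgebra of $B(G)$ that spans $\Qp[x]/(G)$, so it has finite index. Put
$$
\delta_\nu(G):=v\big((B(G)\colon\OO_\nu(G))\big),\qquad \delta(\ty):=\delta_{\mu_\ty}(f_\ty).
$$
The second definition makes sense because $f_\ty$ lies over $\mu_\ty$, by Proposition~\ref{roots}(a). Corollary~\ref{complete} shows that
\begin{equation}\label{leaf}
\delta(\ty)=0\quad\text{if $\ty$ is $f$-complete}.
\end{equation}

\begin{lemma}\label{split}
Suppose that $GH$ is a factor of $f$ lying over $\nu$. Suppose that some $P\ne0$ satisfies $v(P(\alpha))>\nu(P)$ at the roots of $G$, and $v(P(\alpha))=\nu(P)$ at the roots of $H$. Then $\OO_\nu(GH)=\OO_\nu(G)\times\OO_\nu(H)$, and so $\delta_\nu(GH)=\delta_\nu(G)+\delta_\nu(H)$.
\end{lemma}

\begin{proof}
Replacing $P$ by a suitable $P^a/p^b$, we may assume that $\nu(P)=0$. Then $P$ is topologically nilpotent in $B(G)$ and a unit in $B(H)$. A unit has finite order modulo every power of $p$, so $P^{k!}$ tends to $(0,1)$ in $B(G)\times B(H)$. The order $\OO_\nu(GH)$ is closed, so it contains this idempotent, and it is the product of its two projections.
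\end{proof}

All types of order zero have the same valuation $\mu$, for which $\OO_\mu(f)=\Z_p[x]/(f)$ and $\delta_\mu(f)=\ind(f)$. A representative of $\ty\in\T_0$ has positive value at the roots of $f_\ty$, and value zero at the other roots of $f$. Hence Lemma~\ref{split} gives
\begin{equation}\label{root}
\ind(f)=\sum\nolimits_{\ty\in\T_0}\delta(\ty).
\end{equation}

\subsection{Orders and lattice points}

\begin{definition}
Let $\ty$ be an input of the Main loop, and let $L_0$ be the horizontal line through the last point of $N^-(f)$. Consider the lattice points of positive abscissa that lie strictly above $L_0$, and on or below $N^-(f)$. The \emph{$f$-index} $\ind_\ty(f)$ is $d_\ty$ times their number.
\end{definition}

This is the quantity that the algorithm of \cite{GMNa} accumulates at each iteration.

\begin{theorem}\label{step}
If $\ty$ is an input of the Main loop, then
$$
\delta(\ty)=\ind_\ty(f)+\sum\nolimits_{\ty'\text{ branch of }\ty}\delta(\ty').
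$$
\end{theorem}

\begin{proof}
Number the sides $S_1,\dots,S_t$ of $N^-(f)$ from right to left. Let $S_j$ have slope $-\sigma_j$ and lie over $[n_{j+1},n_j]$, so that
$$
0=:\sigma_0<\sigma_1<\dots<\sigma_t,\qquad \om(f)=n_1>\dots>n_{t+1}=0.
$$
For $0\le j\le t$ and $P=\sum a_i\phi^i$, put
$$
\nu_j(P):=e_\ty^{-1}\min\nolimits_i\big(w(a_i\phi^i)+i\sigma_j\big).
$$
Then $\nu_0=\mu_\ty$ by Proposition~\ref{basic}(c), and $\nu_j=\mu_{\ty'}$ for every branch $\ty'$ coming from $S_j$. Clearly $\nu_0\le\dots\le\nu_t$.

Let $G_j$ be the product of the $f_{\ty'}$ over the branches coming from $S_j,\dots,S_t$. Thus $G_1=f_\ty$ and $G_{t+1}=1$, and $\deg G_j=mn_j$ by (\ref{length}). By Proposition~\ref{roots}(a), $G_j$ lies over $\nu_k$ for all $k\le j$. Fix $j$ with $1\le j\le t$.\medskip

\noindent\emph{Step 1: the order grows.} We claim that
\begin{equation}\label{grow}
\delta_{\nu_{j-1}}(G_j)=\delta_{\nu_j}(G_j)+d_\ty\,c_j,\qquad
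c_j:=\sum_{0\le i<n_j}\big(\lfloor i\sigma_j\rfloor-\lfloor i\sigma_{j-1}\rfloor\big).
\end{equation}
The polynomial $G_j$ is monic of degree $mn_j$, and $\om(G_j)=n_j$ by Proposition~\ref{roots}(b). So $N^-(G_j)$ ends at the point given by the leading term $\phi^{n_j}$. Each of its sides yields an enlargement that divides $G_j$, so its slopes are at most $-\sigma_j$, by Proposition~\ref{faithful}. Hence $\nu_k(G_j)=\nu_k(\phi^{n_j})$ for $k\le j$.

It follows that division by $G_j$ does not decrease $\nu_k$. In fact, if the development of $P$ has leading term $a\phi^i$ with $i\ge n_j$, then $P-a\phi^{i-n_j}G_j$ has smaller degree than $P$, and value at least $\nu_k(P)$. Therefore $\OO_{\nu_k}(G_j)$ is the isomorphic image of the group
$$
\{P\mid\deg P<mn_j,\ \nu_k(P)\ge0\}=\bigoplus_{0\le i<n_j}M_{-iw(\phi)-\lfloor i\sigma_k\rfloor}\,\phi^i .
$$
Each $M_n/M_{n+1}$ has $p^{d_\ty}$ elements, by Proposition~\ref{basic}(b). Comparing $k=j-1$ with $k=j$, we get (\ref{grow}).\medskip

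\noindent\emph{Step 2: the order splits.} We claim that
\begin{equation}\label{peel}
\delta_{\nu_j}(G_j)=\delta_{\nu_j}(G_{j+1})+\sum\nolimits_{\ty'\text{ from }S_j}\delta(\ty').
\end{equation}
Let $\ty'$ come from $S_j$, and let $\phi'$ be a representative of $\ty'$. At the roots of $f_{\ty'}$ we have $v(\phi'(\alpha))>\nu_j(\phi')$, by Proposition~\ref{roots}(a). Any other root $\alpha$ of $G_j$ is a root of $f_{\ty''}$, for a branch $\ty''\ne\ty'$ coming from some $S_k$ with $k\ge j$. Proposition~\ref{rep} shows that $\om_{\ty''}(\phi')=0$, and that the minima defining $\nu_k(\phi')$ and $\nu_j(\phi')$ are both attained at $i=0$. Hence $v(\phi'(\alpha))=\nu_k(\phi')=\nu_j(\phi')$. So Lemma~\ref{split} splits off the factors $f_{\ty'}$ one after another, and this gives (\ref{peel}).\medskip

\noindent\emph{Step 3: the count.} Adding (\ref{grow}) and (\ref{peel}) for $j=1,\dots,t$, we obtain
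$$
\delta(\ty)=d_\ty(c_1+\dots+c_t)+\sum\nolimits_{\ty'}\delta(\ty').
$$
Let $L_j$ be the line containing $S_j$. The lines $L_{j-1}$ and $L_j$ meet at a vertex of $N^-(f)$, which is a lattice point of abscissa $n_j$. So $c_j$ is the number of lattice points with abscissa in $[1,n_j]$ that lie strictly above $L_{j-1}$, and on or below $L_j$. Over an abscissa in $(n_{k+1},n_k]$ only $j=1,\dots,k$ contribute. Together they count once each lattice point strictly above $L_0$ and on or below $L_k$, and there $L_k$ coincides with $N^-(f)$. Thus $d_\ty(c_1+\dots+c_t)=\ind_\ty(f)$.
\end{proof}

\subsection{The main theorem}
Let $\ind_r(f)$ be the sum of the $\ind_\ty(f)$ over the inputs of the Main loop in round $r$. From (\ref{root}) and Theorem~\ref{step} we get, by induction on $r$,
\begin{equation}\label{exact}
\ind(f)=\ind_1(f)+\dots+\ind_r(f)+\sum\nolimits_{\ty\in\T_r}\delta(\ty).
\end{equation}
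We can now prove the main theorem of \cite{GMNa}.

\begin{theorem}[Gu\`ardia, Montes, Nart]\label{main}
For any $f$ and $p$, and any choice of representatives, the Basic algorithm stops after at most $\ind(f)+1$ rounds. Its output $\T$ is a set of $f$-complete types that faithfully represents $f$. The types of $\T$ correspond bijectively to the prime ideals of $K$ above $p$, and the ideal $\p$ attached to a type of order $r$ has
$$
e(\p/p)=e_1\cdots e_r,\qquad f(\p/p)=f_0f_1\cdots f_r.
$$
Moreover, $\ind(f)$ is the sum of the numbers $\ind_\ty(f)$ over all inputs $\ty$ of the Main loop.
\end{theorem}

\begin{proof}
Suppose that $\ty$ has a branch $(\ty;\phi,\la,\psi)$ that is not $f$-complete. Then $\psi^2$ divides $R_\la(f)$. By (\ref{length}), the side of slope $\la=-h/e$ has length at least $2e$, so it contains a lattice point other than its end points. Hence $\ind_\ty(f)\ge1$.

Consequently, if $\T_r$ contains a type that is not $f$-complete, then $\ind_1(f),\dots,\ind_r(f)$ are all positive, and $r\le\ind(f)$ by (\ref{exact}). So the algorithm stops as claimed. By Proposition~\ref{faithful} and Corollary~\ref{complete}, $f=\prod_{\ty\in\T}f_\ty$ is the factorization of $f$ into irreducible polynomials over $\Qp$, and the local fields have the stated invariants. Finally, the last sum in (\ref{exact}) vanishes for $\T_r=\T$, by (\ref{leaf}).
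\end{proof}

In particular, the algorithm determines $v(\disc(K))=v(\disc(f))-2\ind(f)$.

\begin{rem}
Formula (\ref{exact}) is the Theorem of the index with an exact error term. Put $\ind_\ty(f)=0$ for $f$-complete types. If $\ind_\ty(f)=0$ for a type that is not $f$-complete, the proof above shows that all its branches are $f$-complete, so $\delta(\ty)=0$ by Theorem~\ref{step} and (\ref{leaf}). The converse is clear from Theorem~\ref{step}. Hence $\ind(f)\ge\ind_1(f)+\dots+\ind_r(f)$, with equality if and only if $\ind_\ty(f)=0$ for all $\ty\in\T_r$.
\end{rem}

\section{An example}\label{secexample}
Take $p=2$ and $f(x)=x^6+4x^2+32$. The only type of order zero dividing $f$ is $y$, and we choose $\phi=x$. The polygon has vertices $(0,5)$, $(2,2)$, $(6,0)$, so $\sigma_1=1/2$ and $\sigma_2=3/2$.

\begin{center}
\setlength{\unitlength}{6mm}
\begin{picture}(8,6.6)(-1,-.8)
\put(-.6,0){\line(1,0){7.6}}\put(0,-.6){\line(0,1){6.2}}
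\put(2,2){\line(-2,1){2}}
\thicklines
\put(6,0){\line(-2,1){4}}\put(2,2){\line(-2,3){2}}
\thinlines
\put(1,1){\circle*{.2}}\put(2,1){\circle*{.2}}\put(3,1){\circle*{.2}}
\put(4,1){\circle*{.2}}\put(1,2){\circle*{.2}}\put(2,2){\circle*{.2}}
\put(1,3){\circle{.22}}
\put(4,1.35){\footnotesize$S_1$}\put(1.1,3.7){\footnotesize$S_2$}
\put(-.8,2.9){\footnotesize$L_1$}\put(6.5,.15){\footnotesize$L_0$}
\put(-.45,4.85){\footnotesize$5$}\put(1.9,-.55){\footnotesize$2$}\put(5.9,-.55){\footnotesize$6$}
\end{picture}
\end{center}

The side $S_1$ enlarges $\Z_2[x]/(f)$ to the order with basis $1,\,x,\,x^2/2,\,x^3/2,\,x^4/4,\,x^5/4$. The index is $2^6$, in agreement with the six black points. This order splits into factors of ranks $4$ and $2$. The side $S_2$ enlarges the second factor from $\langle1,x\rangle$ to $\langle1,x/2\rangle$, which accounts for the white point. The branch coming from $S_2$ is $f$-complete.

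The side $S_1$ has residual polynomial $(y+1)^2$. Its branch has $w(2)=2$, $w(x)=1$, and the representative $\phi'=x^2+2x+6$, with $w(\phi')=2$. We find
$$
f=(\phi')^3-(6x+6)(\phi')^2+(40x-16)\phi'-(64x-128).
$$
The new principal polygon has vertices $(0,13)$, $(1,9)$, $(2,6)$. It gives two $f$-complete branches and three more lattice points. Therefore $2\,\ZK=(\p_1\p_2\p_3)^2$ and $\ind(f)=6+1+3=10$. Since $v(\disc(f))=27$, we get $v(\disc(K))=7$.

\end{document}
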